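\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{Regression-Based Proximal Causal Inference\\ Without the Location-Shift Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proximal causal inference uses negative controls to correct for unmeasured confounding. Liu, Park, Li and Tchetgen Tchetgen showed that, for binary, polytomous and count outcomes, it can be carried out with two generalized linear regressions, provided that the distribution of the hidden confounder varies across strata only by a shift. We determine what remains true without this assumption. For a binary outcome and a binary outcome proxy we show that (i) the second-stage equation holds for every confounder distribution up to an explicitly bounded remainder, and the bound describes the sharp identified set; (ii) under a rank condition, adding the outcome--proxy log odds ratio to the second stage restores point identification whenever the confounder distributions are ordered in dispersion, as they are in any location--scale model with an unknown error law; and (iii) a conditional logistic regression then estimates the effect at the rate of the first stage, up to $n^{-1/2}$. We extend the point identification result to the other canonical links. For polytomous data we give an exact criterion for identification with an unrestricted confounder and known loadings.
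\end{abstract}

\section{Introduction}

Observational studies seldom measure every common cause of a treatment and an outcome, but they often record variables that reflect the missing causes. Such negative controls have long been used to reveal residual confounding \cite{lipsitch}. Miao et al.\ (2018) proved that a treatment proxy $Z$ and an outcome proxy $W$ can also remove it \cite{miao}, and the resulting methods are known as proximal causal inference (PCI) \cite{intro}. In general PCI calls for completeness conditions and the solution of an integral equation. In linear models it reduces to two-stage least squares.

Liu et al.\ (2025) carried the two-stage method over to the log and logit links \cite{liu}. Their results allow a continuous confounder $U$ even when $W$ is binary. The price is a location-shift model: in a reference cell of the outcomes, the law of $U$ must have the same spread and shape at every level of the treatment and of $Z$. This fails if, for example, illness severity is more variable among treated patients. Later regression-based methods also restrict the law of $U$, including those of Li et al.\ (2024) for survival times \cite{li}, Song et al.\ (2026) for external controls \cite{song}, and Xu et al.\ (2026) for reconciling trials on the multiplicative scale \cite{xu}.

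Other approaches avoid a model for $U$. Nagasawa (2018) uses the conditional law of $W$ as a control variable, under a completeness condition that a binary proxy of a continuous confounder cannot meet \cite{nagasawa}. Ghassami et al.\ (2023) give nonparametric bounds on average effects without completeness \cite{ghassami}. Closest to our bounds in method is the use of moment problems to characterize the Rasch model \cite{cressie} and fixed effects logit models \cite{dobronyi,davezies}; see also the general computational approach of Botosaru et al.\ (2026) \cite{botosaru}. In the Rasch and fixed effects models the latent variable has the same coefficient in every response. Here the ratio of its coefficients is unknown, and this ratio governs the loss of identification.

In this paper we first remove the location-shift assumption altogether and obtain, for binary data, the sharp identified set in closed form (Result~\ref{r:sharp}). The set is generally not a point, so some restriction on $U$ is unavoidable. We then show that a much weaker restriction suffices (Result~\ref{r:point}). The laws of $U$ need only be comparable in dispersion, because the association between the outcome and $W$ then reveals how dispersed $U$ is in each stratum. This contains the binary result of Liu et al.\ as the case of a constant odds ratio, and it leads to a two-stage estimator (Result~\ref{r:est}). Results~\ref{r:links} and~\ref{r:poly} treat other links and polytomous data. Section~\ref{s:ill} gives two worked examples, and the Appendix contains the proofs.

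\section{Methodology}

\subsection{Notation and Causal Structure}

We observe independent copies of $(Y,A,Z,W)$, where $Y$ is the outcome and $A$ is a real-valued treatment. The confounder $U$ is scalar until Section~\ref{s:poly}. With $Y_a$ the potential outcome, the usual proximal conditions are
\begin{equation}\label{e:proxy}
Y_a\indep A\mid U,\qquad Z\indep Y\mid A,U,\qquad W\indep (A,Z)\mid U .
\end{equation}
We write $C=(A,Z)$ and call its values \emph{strata}; $C$ may be discrete or continuous. Measured covariates are suppressed, and can be added to $C$ and to the linear predictors.

The linear predictors of $W$ and $Y$ are $\alpha_0+\alpha_uU$ and $\beta_0+\beta_aA+\beta_uU$, with $\alpha_u\ne0$. The target is $\beta_a$, the conditional causal effect on the scale of the link. It is convenient to put
\[
V=\alpha_0+\alpha_uU,\qquad \rho=\beta_u/\alpha_u,\qquad b=\beta_0-\rho\alpha_0 ,
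\]
so that the predictors become $V$ and $b+\beta_aA+\rho V$.

\subsection{Binary $(Y,W)$}

The structural model of Liu et al.\ is
\begin{align}
\logit\Pr(Y=1\mid C,W,U)&=b+\beta_aA+\rho V+\gamma W,\label{e:Y}\\
\logit\Pr(W=1\mid C,Y,U)&=V+\gamma Y.\label{e:W}
\end{align}
Let $Q_c$ be the law of $V$ given $C=c$ and $Y=W=0$, and let $K_c(t)=\log\int e^{tv}\,dQ_c(v)$. The observed $2\times2$ table in each stratum is described by three functions $S,L,\theta$ of $C$, defined by
\[
\logit\Pr(W=1\mid C,Y)=S+\theta Y,\qquad \logit\Pr(Y=1\mid C,W)=L+\theta W .
\]
Thus $\theta$ is the log odds ratio of $Y$ and $W$ given $C$. Result~3 of \cite{liu} says that if all the $Q_c$ are translates of one law, then $\theta$ is constant and $L=\text{constant}+\beta_aA+\rho S$.

\subsubsection{An Unrestricted Confounder}

Let $\bar S=S+\theta/2$ and $\bar L=L+\theta/2$ be the averaged logits.

\begin{result}\label{r:sharp}
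Suppose that \eqref{e:Y} and \eqref{e:W} hold with $\rho\neq0$, and that $U$ is nondegenerate given $C$. Put $b^*=b+(1-\rho)\gamma/2$. Then, almost surely, $\rho(\theta-\gamma)>0$ and
\begin{equation}\label{e:sharp}
\bar L=b^*+\beta_aA+\rho\bar S+\tfrac12(1-|\rho|)(\theta-\gamma)\,\xi(C)\qquad\text{for some function $\xi$ with }|\xi|<1 .
\end{equation}
Conversely, take any law of $(Y,W,C)$ with positive cell probabilities given $C$, and any $(b,\beta_a,\rho,\gamma)$ satisfying these two conditions. Then the law is generated by \eqref{e:Y} and \eqref{e:W} with these coefficients, and with each $Q_c$ a mixture of at most four normal laws. If $\gamma=0$, the construction also satisfies \eqref{e:proxy} and positivity.
\end{result}

The excluded case $\rho=0$ has no confounding and gives $L=b+\beta_aA$. When $|\rho|=1$ the remainder vanishes, which is the familiar Rasch case.

The value $\gamma=0$ is the main one. Indeed, the odds of $W=1$ given $(C,U)$ are $e^V(1+e^\gamma x)/(1+x)$, where $x=e^{b+\beta_aA+\rho V}$. Hence the last condition in \eqref{e:proxy} forces $\gamma\beta_a=0$ unless $A$ is a function of $U$. Other values of $\gamma$ can serve in a sensitivity analysis, but $\gamma$ cannot be left free in Result~\ref{r:sharp}. If $A,S,L,\theta$ are bounded, then every $\beta_a$, including zero, satisfies \eqref{e:sharp} with $\rho=1/2$ and $\gamma$ sufficiently negative.

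Suppose then that $\gamma=0$ and $A$ is binary, and label $W$ so that $\theta>0$. For $\rho\neq1$, Result~\ref{r:sharp} says exactly that $\rho>0$ and
\[
b+\beta_aA\quad\text{lies strictly between}\quad L-\rho S\quad\text{and}\quad (L+\theta)-\rho(S+\theta).
\]
These inequalities are linear in $(b,\beta_a,\rho)$ on each side of $\rho=1$. With finitely many strata, the sharp bounds on $\beta_a$ are therefore values of linear programs. They are finite once two strata in the same arm satisfy $S(c)>S(c')+\theta(c')$, since their inequalities bound $\rho$ from above.

Result~\ref{r:sharp} also gives the worst-case bias of the original procedure. Suppose that its equations fit perfectly, so that $\theta$ is constant and $\bar L=b^\circ+\beta^\circ A+\rho^\circ\bar S$, with $\rho^\circ>0$ and $\rho^\circ\ne1$. Choosing $\xi$ constant within each arm shows that every $\beta_a$ with
\begin{equation}\label{e:bias}
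|\beta_a-\beta^\circ|<|1-\rho^\circ|\,\theta
\end{equation}
is compatible with the data. If $\bar S$ is unbounded, then \eqref{e:sharp} forces $\rho=\rho^\circ$, and \eqref{e:bias} is the whole identified set.

\subsubsection{Point Identification}

From now on $\gamma$ is unknown and arbitrary. As in the proofs of \cite{liu}, we take each $K_c$ to be finite everywhere. For two strata write $\Delta=K_c-K_{c'}$. The location-shift model says that $\Delta(t)/t$ is constant. We consider two successively weaker conditions.

\begin{assumption}[Ordered dispersion]\label{a:ord}
For every two strata, $\Delta(t)/t$ is monotone on $\R$. The direction may depend on the pair and need not be known.
\end{assumption}

\begin{assumption}\label{a:uni}
For every two strata, either $\Delta(t)/t$ is monotone, or one of $\Delta$ and $-\Delta$ is unimodal, meaning that its upper level sets are intervals.
\end{assumption}

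Neither condition is affected by an affine change of $U$. Section~\ref{ap:suff} shows that Assumption~\ref{a:ord} holds in each of the following cases.
\begin{itemize}
\item $Q_c$ is the law of $m(c)+\sigma(c)\epsilon$, where $m$, $\sigma\ge0$ and the law of $\epsilon$ are all unknown.
\item More generally, any two $Q_c$ are comparable in the dispersive order, that is, their quantile functions have a monotone difference.
\item Of any two $Q_c$, one is obtained from the other by adding independent noise.
\end{itemize}
Assumption~\ref{a:uni} also holds if, for any two $Q_c$, one has a unimodal likelihood ratio with respect to the other. In particular, it holds for every confounder that takes at most three values.

\begin{result}\label{r:point}
Suppose that \eqref{e:Y} and \eqref{e:W} hold.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{a:ord} there is a monotone function $h$, with Lipschitz constant at most $\max(1,|\rho|)$, such that
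\begin{equation}\label{e:second}
\logit\Pr(Y=1\mid C,W)=\beta_aA+\rho S+h(\theta)+\theta W .
\end{equation}
Hence $\beta_a$ is identified unless $A=\kappa S+f(\theta)$ almost surely for some constant $\kappa$ and function $f$. If $\rho\ne0$, two strata have the same $\theta$ if and only if their laws $Q_c$ are translates.
\item[(b)] Under Assumption~\ref{a:uni} there is a function $H$ such that, almost surely,
\[
\logit\Pr(Y=1\mid C,W)=\beta_aA+H(S,\theta)+\theta W .
\]
Hence $\beta_a$ is identified unless $A$ is almost surely a function of $(S,\theta)$.
\end{enumerate}
\end{result}

When $\theta$ is constant, part (a) reduces to Result~3 of \cite{liu} and the usual rank condition for its second stage. Part (a) also makes the location-shift model testable within Assumption~\ref{a:ord}: for $\rho\ne0$, it holds exactly when the first stage has no interaction between $Y$ and $C$.

If the $Q_c$ are normal with arbitrary means and variances, then $\xi=0$ in \eqref{e:sharp} and $h$ is linear. The second stage is then an ordinary logistic regression of $Y$ on $A$ and $\bar S$, with offset $\theta(W-1/2)$.

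\subsubsection{Estimation}

An unknown $h$ can be eliminated by comparing subjects with similar $\theta$, following the pairwise-difference idea of Honor\'e and Powell (2005) \cite{honore}. Let $\delta_n\to0$ with $\delta_n\ge n^{-1/2}$.
\begin{enumerate}
\item On one part of the sample, fit a logistic regression of $W$ on $(A,Z,Y)$ that includes interactions with $Y$. This gives functions $\hat S$ and $\hat\theta$.
\item For the remaining $n$ subjects, compute $B_i=\lfloor\hat\theta_i/\delta_n+\zeta_i\rfloor$, where the $\zeta_i$ are independent draws from the density $e^{-|x|}/2$.
\item Form disjoint pairs of subjects with equal $B_i$, in order of their indices.
\item Fit the conditional logistic regression $Y\sim A+\hat S$ to these pairs, with offset $\hat\theta W$, to obtain $\hat\vartheta=(\hat\beta_a,\hat\rho)'$.
\end{enumerate}
The noise in Step 2 prevents the pairing from following the estimation error in $\hat\theta$, which could otherwise destroy the variation in $(A,S)$ when $\theta$ is constant.

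Put $R=(A,S)'$ and $\hat R=(A,\hat S)'$. For a pair $(i,j)$ put $d=\hat R_i-\hat R_j$ and $o=\hat\theta_iW_i-\hat\theta_jW_j$. With $\sum^*$ denoting summation over pairs with $Y_i\ne Y_j$, the score in Step 4 is
\[
G(\vartheta)=\textstyle\sum^* d\,\{Y_i-\expit(\vartheta'd+o)\}.
\]
Let $\varepsilon=\max(\|\hat S-S\|_\infty,\|\hat\theta-\theta\|_\infty)$.

\begin{result}\label{r:est}
Suppose that \eqref{e:Y}, \eqref{e:W} and Assumption~\ref{a:ord} hold.
\begin{enumerate}
\item[(a)] If $A,S,\theta$ are bounded, $\Sigma=E[\Var(R\mid\theta)]$ is nonsingular and $\varepsilon=O_p(\delta_n)$, then $\hat\vartheta-(\beta_a,\rho)'=O_p(\delta_n)$.
\item[(b)] Let $\bar\varepsilon$ be computed from the first part of the sample, and let $0<\alpha<1$. The set of $\vartheta\in\R^2$ satisfying
\[
|G_l(\vartheta)|\le\tfrac14\max(1,|\vartheta_2|)\textstyle\sum^*|d_l|\big(|\hat\theta_i-\hat\theta_j|+6\bar\varepsilon\big)+\big\{\tfrac12\log(4/\alpha)\sum^*d_l^2\big\}^{1/2},\quad l=1,2,
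\]
contains $(\beta_a,\rho)'$ with probability at least $1-\alpha-\Pr(\varepsilon>\bar\varepsilon)$, for every $n$. Under the conditions of (a), if $\bar\varepsilon=O_p(\delta_n)$, its intersection with any fixed bounded set has diameter $O_p(\delta_n)$.
\end{enumerate}
\end{result}

A correctly specified regular parametric first stage, fitted on half of the sample, allows $\delta_n=n^{-1/2}$. The rate obtained in \cite{liu} is therefore retained, whether $\theta$ is continuous, discrete or constant.

\subsection{Count and Mixed $(Y,W)$}

Consider the remaining pairs of identity, log and logit links, other than two identity links, which need no model for $U$. The structural models are those of \cite{liu}. If neither variable is binary, the two linear predictors model the means given $(C,U)$. If one is binary, its model is conditional on $(C,U)$, while the model for the other also conditions on the binary variable, which enters with coefficient $\gamma$. Now $Q_c$ is the law of $V$ given $C=c$ and given that the binary variable, if any, is zero.

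When neither variable is binary we put $\gamma=0$ and add the condition
\begin{equation}\label{e:cov}
\Cov(Y,W\mid C,U)=0 .
\end{equation}
Table~\ref{t:links} defines $L$, $S$ and $\theta$ in each case; the expectations in it are assumed to exist.

\begin{table}[ht]
\centering\small
\begin{tabular}{cllll}
\toprule
Group & Links $(Y,W)$ & $L$ & $S$ & $\theta$\\
\midrule
I & log, log & $\log E[Y|C]$ & $\log E[W|C]$ & $\log E[YW|C]-L-S$\\
I & logit, log & $\logit\Pr(Y=1|C)$ & $\log E[W|C,Y=0]$ & $\log E[W|C,Y=1]-S$\\
I & log, logit & $\log E[Y|C,W=0]$ & $\logit\Pr(W=1|C)$ & $\log E[Y|C,W=1]-L$\\
II & logit, identity & $\logit\Pr(Y=1|C)$ & $E[W|C,Y=0]$ & $E[W|C,Y=1]-S$\\
II & log, identity & $\log E[Y|C]$ & $E[W|C]$ & $\Cov(Y,W|C)/E[Y|C]$\\
III & identity, logit & $E[Y|C,W=0]$ & $\logit\Pr(W=1|C)$ & $E[Y|C,W=1]-L$\\
III & identity, log & $E[Y|C]$ & $\log E[W|C]$ & $\Cov(Y,W|C)/E[W|C]$\\
\bottomrule
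\end{tabular}
\caption{The second-stage predictor $L$ and the two control variables $S$ and $\theta$.}\label{t:links}
\end{table}

\begin{result}\label{r:links}
In each row of Table~\ref{t:links}, let $D=L-b-\beta_aA-\rho S$ and $\eta=\theta-\gamma$.
\begin{enumerate}
\item[(a)] Whatever the laws $Q_c$, we have $|2D-(\rho-1)\eta|\le|(1-|\rho|)\eta|$ in Group I, $0\le D\le\rho\eta$ in Group II, and $D$ between $0$ and $-\eta$ in Group III.
\item[(b)] Under Assumption~\ref{a:ord}, $L=\beta_aA+\rho S+h(\theta)$ for a monotone $h$ with Lipschitz constant at most $\max(1,|\rho|)$. Thus $\beta_a$ is identified under the condition in Result~\ref{r:point}(a).
\item[(c)] For two log links, suppose instead of \eqref{e:cov} that $E[W(W-1)\mid C,U]$ is a positive constant multiple of $e^{2V}$, as for Poisson and negative binomial proxies. Then under Assumption~\ref{a:ord} the equation in (b) holds with $\theta=\log E[W(W-1)\mid C]-2S$ and a monotone $h$.
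\end{enumerate}
\end{result}

In the four rows with a logit link, the structural assumptions of part (b) are strictly weaker than those of \cite{liu}. In the other three, a condition on second moments has been added. Section~\ref{ap:links} shows, for two log links, that it cannot simply be omitted.

\subsection{Polytomous $(Y,W)$}\label{s:poly}

Let $Y\in\{0,\dots,T\}$, $W\in\{0,\dots,J\}$ and $U\in\R^p$. The two polytomous regressions of \cite{liu} are equivalent to
\begin{equation}\label{e:poly}
\Pr(Y=y,W=j\mid C,U)\propto\exp\{\beta_{0y}+\beta_{ay}A+\alpha_{0j}+\gamma_{yj}+(\beta_{uy}+\alpha_{uj})'U\},
\end{equation}
where coefficients with $y=0$ or $j=0$ vanish. We call $\beta_{uy}$ and $\alpha_{uj}$ the loadings. In this section $Q_c$ and $K_c$ refer to $U$ given $C=c$ and $Y=W=0$. With $\pi_{yj}=\Pr(Y=y,W=j\mid C)$, put
\[
L_y=\log\frac{\pi_{y0}}{\pi_{00}},\qquad S_j=\log\frac{\pi_{0j}}{\pi_{00}},\qquad\theta_{yj}=\log\frac{\pi_{yj}\pi_{00}}{\pi_{y0}\pi_{0j}} .
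\]
Join two outcome levels $y$ and $y'$ by an edge if $\beta_{uy}+\alpha_{uj}=\beta_{uy'}+\alpha_{uj'}$ for some $j$ and $j'$.

\begin{result}\label{r:poly}
Suppose that \eqref{e:poly} holds.
\begin{enumerate}
\item[(a)] Let $A$ be bounded and nonconstant. Suppose that there are finitely many strata or that the true $Q_c$ are translates. Suppose also that the support of each $Q_c$ has an interior point or, when $p=1$, at least $(T+1)(J+1)$ points. In the model with known loadings and unrestricted laws of $U$, the effect $\beta_{ay}$ is identified if and only if a path joins $y$ to $0$. Without such a path, all values near $\beta_{ay}$ are compatible with the data.
\item[(b)] Let $p=1$, let Assumption~\ref{a:ord} hold, and fix $y_0$ and $j$ with $\beta_{uy_0}\alpha_{uj}\ne0$. Then for every $y$ there is a monotone $h_y$ with
\[
L_y=\beta_{ay}A+(\beta_{uy}/\alpha_{uj})S_j+h_y(\theta_{y_0j}).
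\]
\item[(c)] Let $K_c(\lambda)=K(\tau(c),\lambda)$, where $K(\tau,\cdot)$ is any family of cumulant generating functions, indexed by an open subset of $\R^q$ and jointly $C^\infty$. Neither $K$ nor $\tau(\cdot)$ need be known. Hold them and the law of $C$ fixed. If $J\ge q+1$, then for Lebesgue-almost every $(\alpha_{u1},\dots,\alpha_{uJ})$ there are functions $H_y$ with
\[
L_y=\beta_{ay}A+H_y(S_1,\dots,S_J)\quad\text{almost surely.}
\]
If the $K_c$ span an affine space of dimension $q$, then $J\ge q$ suffices and the $H_y$ are affine.
\end{enumerate}
\end{result}

For almost all loadings there are no edges. Part (a), which is in the spirit of Chamberlain's (2010) impossibility theorem for binary panels \cite{chamberlain}, thus shows that no finite number of categories removes the need for a restriction on a continuous $U$. The alternative laws in its proof have the same support as the true ones. For binary data with $\rho\notin\{0,\pm1\}$, it therefore also shows that ``three values'' in the remark before Result~\ref{r:point} cannot be raised to four.

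The affine case of part (c) covers the multivariate location-shift model of \cite{liu}, where $q\le p$. It also covers normal laws with arbitrary covariance matrices, where $q\le p(p+3)/2$.

\section{Illustration: Two Worked Examples}\label{s:ill}

First let $A$ and $Z$ be binary and $\gamma=0$. Suppose that the observed tables have
\[
\theta=1,\qquad\bar S=A+4Z-2,\qquad\bar L=\beta^\circ A+\bar S/2 .
\]
Both regressions of \cite{liu} are correctly specified, and their estimator converges to $\beta^\circ$. Eliminating the intercept from \eqref{e:sharp} leaves $\rho>0$ and
\[
|\beta_a-\beta^\circ-(\tfrac12-\rho)|<|1-\rho|-4|\tfrac12-\rho| .
\]
This implies $|\beta_a-\beta^\circ|<\frac12-2|\frac12-\rho|$, and taking $\rho=\frac12$ shows that the identified set is exactly $(\beta^\circ-\frac12,\beta^\circ+\frac12)$. If $\beta^\circ=1$, the effect is positive whatever the distribution of $U$. If $\beta^\circ=0.3$, the original estimator may have the wrong sign despite a perfect fit.

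Next let $A,Z_1,Z_2$ be binary, with all eight strata present, and let $Q_c$ be the law of
\[
A+Z_1+(1+A+Z_2)\,\epsilon
\]
for an unknown nondegenerate $\epsilon$. The location-shift model fails, but Assumption~\ref{a:ord} holds. The four strata with $A+Z_2=1$ share one value of $\theta$, and among them $S=A+Z_1+\text{constant}$. Hence $\Sigma$ is nonsingular. With a saturated first stage, Result~\ref{r:est} estimates $\beta_a$ at rate $n^{-1/2}$, for any $\gamma$ and without knowledge of which strata share a scale.

\section{Discussion}

We have shown that the association between the outcome and its proxy, which enters the original two-stage method only as a constant, carries information about the dispersion of the confounder. Without restrictions on $U$, it bounds the error of the second-stage equation. Under ordered dispersion, it determines that error. Since Result~\ref{r:sharp} is proved one stratum at a time, it remains sharp when $b$ and $\rho$ depend on $A$, that is, under a treatment--confounder interaction.

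There are several limitations. Point identification needs variation in $(A,S)$ at fixed $\theta$. For instance, $\Sigma$ is singular if $Z$ is scalar, $S$ and $\theta$ are linear in $(A,Z)$, and $\theta$ is not constant. One must then use the bounds or a parametric $h$. Like the location-shift model, Assumption~\ref{a:ord} concerns a reference cell when a logit link is involved. We have proved sharpness in closed form only for binary data, and the bounds of Result~\ref{r:links}(a) might be improved by using the full distribution of $(Y,W)$. Finally, Result~\ref{r:est} gives a rate and a conservative confidence region, but not a limit distribution or an efficiency bound.

\begin{thebibliography}{99}
\bibitem{lipsitch} Lipsitch M, Tchetgen Tchetgen E, Cohen T. Negative controls: a tool for detecting confounding and bias in observational studies. \emph{Epidemiology} 21 (2010), 383--388.
\bibitem{miao} Miao W, Geng Z, Tchetgen Tchetgen EJ. Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105 (2018), 987--993.
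\bibitem{intro} Tchetgen Tchetgen EJ, Ying A, Cui Y, Shi X, Miao W. An introduction to proximal causal inference. \emph{Statistical Science} 39 (2024).
\bibitem{liu} Liu J, Park C, Li K, Tchetgen Tchetgen EJ. Regression-based proximal causal inference. \emph{American Journal of Epidemiology} (2025); arXiv:2402.00335.
\bibitem{li} Li KQ, Linderman GC, Shi X, Tchetgen Tchetgen EJ. Regression-based proximal causal inference for right-censored time-to-event data. arXiv:2409.08924.
\bibitem{song} Song Y, Wu Y, Landovitz RJ, et al. Proximal learning for trials with external controls: a case study in HIV prevention. arXiv:2603.04544.
\bibitem{xu} Xu DA, Tchetgen Tchetgen EJ, Schisterman EF, Blackwell SC, Caniglia EC. Regression-based proximal reconciliation of conflicting trials with unmeasured effect modifiers. arXiv:2608.04202.
\bibitem{nagasawa} Nagasawa K. Treatment effect estimation with noisy conditioning variables. arXiv:1811.00667.
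\bibitem{ghassami} Ghassami A, Zhang Y, Shpitser I, Tchetgen Tchetgen E. Partial identification of causal effects using proxy variables. arXiv:2304.04374.
\bibitem{cressie} Cressie N, Holland PW. Characterizing the manifest probabilities of latent trait models. \emph{Psychometrika} 48 (1983), 129--141.
\bibitem{dobronyi} Dobronyi C, Gu J, Kim K, et al. Identification of dynamic panel logit models with fixed effects. arXiv:2104.04590.
\bibitem{davezies} Davezies L, D'Haultf{\oe}uille X, Laage L. Identification and estimation of average causal effects in fixed effects logit models. arXiv:2105.00879.
\bibitem{botosaru} Botosaru I, Loh I, Muris C. An adversarial approach for models with a linear-in-measures representation: identification, computation, and inference. arXiv:2609.32076.
\bibitem{honore} Honor\'e BE, Powell JL. Pairwise difference estimators for nonlinear models. In \emph{Identification and Inference for Econometric Models}. Cambridge University Press, 2005.
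\bibitem{chamberlain} Chamberlain G. Binary response models for panel data: identification and information. \emph{Econometrica} 78 (2010), 159--168.
\bibitem{holland} Holland PW. The Dutch identity: a new tool for the study of item response models. \emph{Psychometrika} 55 (1990), 5--18.
\bibitem{ks} Karlin S, Studden WJ. \emph{Tchebycheff Systems}. Interscience, 1966.
\bibitem{mop} Marshall AW, Olkin I, Proschan F. Monotonicity of ratios of means and other applications of majorization. In \emph{Inequalities}. Academic Press, 1967.
\bibitem{karlin} Karlin S. \emph{Total Positivity}. Stanford University Press, 1968.
\bibitem{sontag} Sontag ED. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12 (2002), 553--583.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection*{Appendix Outline}

Sections~\ref{ap:sharp}--\ref{ap:suff} treat identification for binary data, Section~\ref{ap:links} the other links, and Section~\ref{ap:poly} polytomous data. Section~\ref{ap:est} studies the estimator. We use throughout that an everywhere finite cumulant generating function is convex and real analytic, and determines its law.

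\subsection{Logit Links with an Unrestricted Confounder}\label{ap:sharp}

By \eqref{e:Y} and \eqref{e:W},
\[
\Pr(Y=y,W=w\mid C,U)=\Pr(Y=W=0\mid C,U)\,e^{y(b+\beta_aA)+\gamma yw+(w+\rho y)V}.
\]
Integrate over $U$ given $C$ and divide by $\Pr(Y=W=0\mid C)$. Bayes' rule gives
\begin{equation}\label{e:dutch}
S=K_C(1),\qquad L=b+\beta_aA+K_C(\rho),\qquad\theta=\gamma+K_C(1+\rho)-K_C(1)-K_C(\rho).
\end{equation}
This is an instance of Holland's Dutch identity \cite{holland}. The three values of $K_C$ are automatically finite. Put $\eta=\theta-\gamma$ and $D=L-b-\beta_aA-\rho S$, so that $D=K_C(\rho)-\rho K_C(1)$.

The next lemma belongs to classical moment theory \cite{ks}. We include a proof of the form that we need.

\begin{lemma}\label{l:mom}
Let $r\in\{3,4\}$, and let $(t_1,k_1),\dots,(t_r,k_r)$ be points with $t_1<\dots<t_r$, one of which is $(0,0)$. Some nondegenerate law has $K(t_i)=k_i$ for all $i$ if and only if the slopes between successive points are strictly increasing. The law can then be chosen as a mixture of at most $r$ normal laws with positive variances, measurably in $(k_i)$.
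\end{lemma}

\begin{proof}
Necessity is the strict form of H\"older's inequality. For sufficiency, let $\mathcal M\subset\R^r$ be the convex cone generated by the vectors $(e^{t_i\mu+t_i^2\sigma^2/2})_i$, with $\mu$ and $\sigma>0$ rational. Its closure contains $(e^{t_iv})_i$ for every real $v$. Rescaling and letting $v\to\pm\infty$ shows that the closure also contains the first and last coordinate vectors.

If the slopes increase, there is an affine function $\ell$ with $\ell(t_i)=k_i$ for $1<i<r$ and $\ell(t_i)\le k_i$ for $i=1,r$. Then $x=(e^{k_i})_i$ is the sum of $(e^{\ell(t_i)})_i$ and nonnegative multiples of those two coordinate vectors, so $x\in\overline{\mathcal M}$. This applies to all $(k_i)$ with strictly increasing slopes, whether or not one point is $(0,0)$, and these form an open set. Hence $x$ is in the interior of $\overline{\mathcal M}$, which by convexity is contained in $\mathcal M$.

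By Carath\'eodory's theorem, $x$ is a nonnegative combination of at most $r$ linearly independent generators. The coordinate with $t_i=0$ shows that the weights sum to one. For a measurable choice, enumerate the linearly independent tuples of generators and take the first whose cone contains $x$.
\end{proof}

\begin{proof}[Proof of Result~\ref{r:sharp}]
The equations \eqref{e:dutch} say that $K_C(t)-tS$ takes the values $0,0,D,D+\eta$ at $t=0,1,\rho,1+\rho$. Subtracting a linear function does not affect the criterion of Lemma~\ref{l:mom}. For $|\rho|\ne1$ the criterion reads as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{llll}
\text{Range}&\text{Ordered points}&\text{Slopes}&\text{Criterion}\\ \hline
\rho>1&0,\ 1,\ \rho,\ 1+\rho&0,\ \frac{D}{\rho-1},\ \eta&0<D<(\rho-1)\eta\\
0<\rho<1&0,\ \rho,\ 1,\ 1+\rho&\frac D\rho,\ \frac{-D}{1-\rho},\ \frac{D+\eta}\rho&(\rho-1)\eta<D<0\\
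-1<\rho<0&\rho,\ 0,\ 1+\rho,\ 1&\frac D\rho,\ \frac{D+\eta}{1+\rho},\ \frac{D+\eta}\rho&\rho\eta<D<-\eta\\
\rho<-1&\rho,\ 1+\rho,\ 0,\ 1&\eta,\ \frac{D+\eta}{1+\rho},\ 0&-\eta<D<\rho\eta
\end{array}
\]
In each row the interval is nonempty exactly when $\rho\eta>0$. It then has midpoint $(\rho-1)\eta/2$ and length $|(1-|\rho|)\eta|$. For $|\rho|=1$, two of the four arguments coincide. Their values agree exactly when $D=(\rho-1)\eta/2$, and the two slopes then increase strictly exactly when $\rho\eta>0$. Finally,
\[
\bar L-b^*-\beta_aA-\rho\bar S=D-(\rho-1)\eta/2 .
\]
So the two conditions of Result~\ref{r:sharp} hold in a stratum if and only if some nondegenerate $Q_c$ satisfies \eqref{e:dutch}. Since $Q_c$ is equivalent to the law of $V$ given $C=c$, this proves necessity.

For the converse, choose $Q_c$ by Lemma~\ref{l:mom}, put $U=V$, and define the law of $(Y,W,V)$ given $C=c=(a,z)$ to be
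\[
\Pr(Y=W=0\mid C=c)\;e^{y(b+\beta_aa)+\gamma yw+(w+\rho y)v}\,dQ_c(v).
\]
By \eqref{e:dutch} it reproduces the observed table, and it satisfies \eqref{e:Y} and \eqref{e:W}. The density of $V$ is everywhere positive in every stratum, which gives positivity. If $\gamma=0$, draw $W$ from its law given $V$. Then set $Y_a=1\{\omega\le\expit(b+\beta_aa+\rho V)\}$ and $Y=Y_A$, with $\omega$ uniform on $(0,1)$ and independent of $(C,V,W)$. This yields the same joint law and satisfies \eqref{e:proxy}.
\end{proof}

For a normal $Q_c$ with variance $\sigma^2$, we have $\eta=\rho\sigma^2$ and $D=\rho(\rho-1)\sigma^2/2$. Thus $D=(\rho-1)\eta/2$, as used after Result~\ref{r:point}.

\subsection{Logit Links with Ordered Dispersion}\label{ap:point}

For two strata put $g(t)=\Delta(t)/t$, which extends analytically through $0$. For a function $F$ of the stratum, write $\delta F=F(c)-F(c')$. When $g$ is monotone we label the strata so that it is nondecreasing. For $st\ne0$,
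\begin{equation}\label{e:key}
\Delta(s+t)-\Delta(s)-\Delta(t)=s\{g(s+t)-g(s)\}+t\{g(s+t)-g(t)\}.
\end{equation}
Each term on the right is zero or has the sign of $st$. If their sum vanishes, then $g$ is constant on an interval, and hence everywhere by analyticity. So \eqref{e:key} vanishes if and only if $Q_c$ and $Q_{c'}$ are translates.

\begin{proof}[Proof of Result~\ref{r:point}]
If $\rho=0$, take $h=H=b$. Suppose that $\rho\ne0$.

(a) By \eqref{e:dutch}, $\delta\theta$ is \eqref{e:key} with $(s,t)=(1,\rho)$. This proves the assertion about translates, and gives
\[
|\delta\theta|=|g(1+\rho)-g(1)|+|\rho|\,|g(1+\rho)-g(\rho)| .
\]
On the other hand, $\delta D=\rho\{g(\rho)-g(1)\}$. The triangle inequality yields
\[
|\delta D|\le\max(1,|\rho|)\,|\delta\theta| .
\]
Hence $b+D=h(\theta)$ for a function $h$ on the range of $\theta$ with the stated Lipschitz constant. The product $\delta D\,\delta\theta$ is zero or has the sign of $\rho-1$, so $h$ is monotone. This proves \eqref{e:second}.

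If another model satisfying Assumption~\ref{a:ord} gives the same observed law, then
\[
(\beta_a-\tilde\beta_a)A+(\rho-\tilde\rho)S+(h-\tilde h)(\theta)=0\quad\text{almost surely}.
\]
The stated condition then forces $\tilde\beta_a=\beta_a$.

(b) Suppose that two strata share $S$ and $\theta$. By \eqref{e:dutch},
\[
\Delta(0)=\Delta(1)=0,\qquad\Delta(\rho)=\Delta(\rho+1).
\]
We claim that $\Delta\equiv0$. If $g$ is monotone, it is constant by \eqref{e:key}, and $g(1)=0$. Otherwise, exchanging the strata if necessary, $\Delta$ is unimodal and nonconstant. It is analytic and $\Delta(0)=\Delta(1)$, so it increases strictly up to a mode and decreases strictly afterwards. Let $t_1<t_2$ be the numbers $0$ and $\rho$. The mode lies in both intervals $(t_i,t_i+1)$. Therefore
\[
\Delta(t_1)<\Delta(t_2)=\Delta(t_2+1)<\Delta(t_1+1)=\Delta(t_1),
\]
which is impossible. This proves the claim, so $b+K_C(\rho)=H(S,\theta)$ for some $H$.

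To see that $H$ can be taken Borel, use Lusin's theorem to choose increasing compact sets of strata, of total probability one, on each of which $S$, $\theta$ and $K_c(\rho)$ are continuous. Then $H$ is continuous on each of their compact images. Identification follows as in (a).
\end{proof}

\subsection{Sufficient Conditions for Assumptions~\ref{a:ord} and~\ref{a:uni}}\label{ap:suff}

\emph{Dispersive order.} This implication is a form of the theorem of Marshall, Olkin and Proschan on ratios of means \cite{mop}. Let $q_0$ and $q_1$ be the quantile functions of $Q_{c'}$ and $Q_c$, with $r=q_1-q_0$ nondecreasing. Put $q_s=(1-s)q_0+sq_1$, and let $E_{s,t}$ denote expectation on $(0,1)$ under the density proportional to $e^{tq_s}$. Differentiating $\log\int_0^1e^{tq_s}$ in $s$, and then $E_{s,t}[r]$ in $t$, gives
\[
g(t)=\int_0^1E_{s,t}[r]\,ds,\qquad\frac{\partial}{\partial t}E_{s,t}[r]=\Cov_{s,t}(r,q_s)\ge0 .
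\]
The covariance is nonnegative because both functions are nondecreasing. The differentiations are justified by the existence of all exponential moments. In a location--scale family, $r$ is an affine function of the quantile function of $\epsilon$, so it is monotone.

\emph{Independent noise.} If $Q_c$ is the convolution of $Q_{c'}$ with another law, then $\Delta$ is convex and $\Delta(0)=0$. Hence $g$ is nondecreasing.

\emph{Unimodal likelihood ratio.} This is the variation-diminishing argument of Karlin \cite{karlin}. Suppose that $dQ_c/dQ_{c'}$, with values in $[0,\infty]$, is unimodal. For $\kappa>0$, the measure $\nu=Q_c-\kappa Q_{c'}$ is nonnegative on an interval $I$ and nonpositive off it. Put $\hat\nu(t)=\int e^{tv}\,d\nu(v)$. We must show that $\{\hat\nu>0\}=\{\Delta>\log\kappa\}$ is an interval. This is clear if $I$ is empty or equal to $\R$.

Otherwise, given $t_1<t_2<t_3$, choose $a_1,a_3\ge0$, not both zero, such that the convex function
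\[
a_1e^{(t_1-t_2)v}+a_3e^{(t_3-t_2)v}
\]
is at most $1$ on $I$ and at least $1$ off $I$. For bounded $I$, make it equal to $1$ at both ends, with tangency if they coincide. For a half-line, use one term only. Integration against $e^{t_2v}d\nu$ gives $\hat\nu(t_2)\ge a_1\hat\nu(t_1)+a_3\hat\nu(t_3)$, as required. On a set of three points, every likelihood ratio is unimodal or has a unimodal reciprocal.

\subsection{Other Combinations of Links}\label{ap:links}

\begin{proof}[Proof of Result~\ref{r:links}]
If $Y$ is binary, Bayes' rule gives $L=b+\beta_aA+K_C(\rho)$, and the law of $V$ given $(C,Y=1)$ is proportional to $e^{\rho v}dQ_C(v)$. If $W$ is binary, then $S=K_C(1)$, and the law of $V$ given $(C,W=1)$ is proportional to $e^vdQ_C(v)$. If neither is binary, \eqref{e:cov} makes $E[YW\mid C,U]$ the product of the two structural means. Taking expectations gives \eqref{e:dutch} in Group I, and
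\begin{align*}
\text{Group II:}\quad&S=K_C'(0),&D&=K_C(\rho)-\rho K_C'(0),&\eta&=K_C'(\rho)-K_C'(0);\\
\text{Group III:}\quad&S=K_C(1),&D&=-\rho\{K_C(1)-K_C'(0)\},&\eta&=\rho\{K_C'(1)-K_C'(0)\}.
\end{align*}

(a) Group I follows from Section~\ref{ap:sharp}, with $D=\eta=0$ if $\rho=0$ or $Q_c$ is degenerate. The other groups follow from $tK_C'(0)\le K_C(t)\le tK_C'(t)$, which holds by convexity.

(b) Group I follows from Section~\ref{ap:point}. For the others, use $\Delta'(t)=g(t)+tg'(t)$ with $g$ nondecreasing. In Group II,
\[
\delta\theta=\{g(\rho)-g(0)\}+\rho g'(\rho),\qquad\delta D=\rho\{g(\rho)-g(0)\}.
\]
Both terms of $\delta\theta$ are zero or have the sign of $\rho$, so $\delta D$ lies between $0$ and $\rho\,\delta\theta$. In Group III,
\[
\delta\theta=\rho\{g(1)-g(0)+g'(1)\},\qquad\delta D=-\rho\{g(1)-g(0)\},
\]
so $\delta D$ lies between $0$ and $-\delta\theta$. In both cases $D$ is a monotone Lipschitz function of $\theta$, with the stated constant.

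(c) Here $\theta=\text{constant}+K_C(2)-2K_C(1)$. By \eqref{e:key} with $s=t=1$, we have $\delta\theta\ge0$, with equality only if $g$ is constant. The difference $\delta D=\rho\{g(\rho)-g(1)\}$ has a fixed sign and vanishes when $g$ is constant. Hence $D$ is a monotone function of $\theta$.
\end{proof}

To see that a condition on second moments is needed, let $A$ be binary and let $V=m(C)+N$, with $N$ standard normal and independent of $C$. Let $Y$ and $W$ follow the two log-linear models. Given $C$, split $N$ into independent centered normal variables $N_1$ and $N_2$ with variances $1-\kappa A$ and $\kappa A$, where $0<\kappa<1$. Put $\tilde V=m(C)+N_1+\kappa A/2$. Then
\[
\log E[W\mid C,\tilde V]=\tilde V,\qquad\log E[Y\mid C,\tilde V]=b+\{\beta_a+\kappa\rho(\rho-1)/2\}A+\rho\tilde V .
\]
Both $V$ and $\tilde V$ satisfy the mean models and Assumption~\ref{a:ord} for the same data, yet their treatment coefficients differ unless $\rho\in\{0,1\}$.

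\subsection{Polytomous Regression}\label{ap:poly}

\begin{proof}[Proof of Result~\ref{r:poly}]
The derivation of \eqref{e:dutch} now gives
\begin{equation}\label{e:dutch2}
\log(\pi_{yj}/\pi_{00})=\beta_{0y}+\beta_{ay}A+\alpha_{0j}+\gamma_{yj}+K_C(\beta_{uy}+\alpha_{uj}).
\end{equation}

(a) Along an edge, $\log(\pi_{yj}/\pi_{y'j'})$ equals a constant plus $(\beta_{ay}-\beta_{ay'})A$. Since $\beta_{a0}=0$, a path to $0$ identifies $\beta_{ay}$.

Suppose that there is no such path. Let $\lambda_1,\dots,\lambda_N$ be the distinct vectors $\beta_{uy'}+\alpha_{uj}$. Put $\chi_i=1$ if $\lambda_i$ arises from a level in the connected component of $y$, and $\chi_i=0$ otherwise. This is unambiguous by the definition of an edge, and $\chi_i=0$ when $\lambda_i=0$. By \eqref{e:dutch2}, adding a small number $s$ to the effects in this component leaves the observed law unchanged if we can find laws $\tilde Q_c$ with
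\begin{equation}\label{e:pert}
\int e^{\lambda_i'u}\,d\tilde Q_c=e^{-sa\chi_i}\int e^{\lambda_i'u}\,dQ_c,\qquad i=1,\dots,N,\quad c=(a,z).
\end{equation}
Distinct exponentials are linearly independent on every nonempty open set and, when $p=1$, on every set of $N$ points. Hence their Gram matrix under $Q_c$ is nonsingular on some bounded open set $O$. Put
\[
d\tilde Q_c(u)=\Big\{1+1_O(u)\sum_ix_ie^{\lambda_i'u}\Big\}\,dQ_c(u).
\]
Then \eqref{e:pert} is a nonsingular linear system for $(x_i)$, whose solution tends to zero as $s\to0$, uniformly for bounded $a$. For small $s$ the density is positive, and the equation for $\lambda_i=0$ gives total mass one. With finitely many strata, one neighborhood of $s=0$ serves for all of them. If the $Q_c$ are translates, apply the construction to their common error law and then translate. The full model is assembled as in Section~\ref{ap:sharp}.

(b) The difference $\delta\theta_{y_0j}$ is \eqref{e:key} with $(s,t)=(\alpha_{uj},\beta_{uy_0})$. It has a fixed sign and vanishes only if $g$ is constant. The corresponding difference of $L_y-\beta_{ay}A-(\beta_{uy}/\alpha_{uj})S_j$ is $\beta_{uy}\{g(\beta_{uy})-g(\alpha_{uj})\}$. This also has a fixed sign, and it vanishes if $g$ is constant. The assertion follows.

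(c) We use a dimension count of the kind given by Sontag \cite{sontag}. Call $(\tau,\lambda_1,\dots,\lambda_J)$ \emph{bad} if, for some $\tilde\tau$, the function
\[
f(\tilde\tau,\cdot)=K(\tilde\tau,\cdot)-K(\tau,\cdot)
\]
vanishes at every $\lambda_j$ but not identically. The bad set is the projection of the intersection of a closed set with an open set. It is therefore $\sigma$-compact, and so measurable.

Fix $\tau$. A nonzero analytic function vanishes to finite order at each point. At a bad point there are thus multi-indices $\nu_1,\dots,\nu_J$ with
\[
\partial_\lambda^{\nu_j}f(\tilde\tau,\lambda_j)=0,\qquad\nabla_\lambda\partial_\lambda^{\nu_j}f(\tilde\tau,\lambda_j)\ne0,\qquad j=1,\dots,J .
\]
These $J$ equations have a Jacobian of rank $J$, since each involves a different $\lambda_j$. For fixed $(\nu_j)$, their solutions $(\tilde\tau,\lambda_1,\dots,\lambda_J)$ form a manifold of dimension $q+Jp-J<Jp$. Its projection to $\R^{Jp}$ is Lebesgue null, and there are only countably many choices of $(\nu_j)$.

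By Fubini's theorem, for almost every choice of loadings the point $(\tau(C),\alpha_{u1},\dots,\alpha_{uJ})$ is almost surely not bad. Then the values $S_j=\alpha_{0j}+K_C(\alpha_{uj})$ determine $K_C$, and with it $L_y-\beta_{ay}A$. Measurability of $H_y$ follows as in Section~\ref{ap:point}.

In the affine case, write $K_c=f_0+\sum_{l=1}^q\tau_l(c)f_l$, with $f_1,\dots,f_q$ analytic and linearly independent. Then $\det[f_l(\alpha_{uj})]_{l,j\le q}$ is a nonzero analytic function of the loadings. Outside its zero set, which is Lebesgue null, $\tau(C)$ is an affine function of $(S_1,\dots,S_q)$, and so is $K_C(\beta_{uy})$.
\end{proof}

\subsection{Statistical Properties of the Matched Estimator}\label{ap:est}

\begin{proof}[Proof of Result~\ref{r:est}]
Condition throughout on the first part of the sample. Put $\vartheta_0=(\beta_a,\rho)'$ and $\Lambda=\max(1,|\rho|)$. The variables $(C_i,W_i,\zeta_i)_{i\le n}$ determine the pairs. Given these variables, the $Y_i$ are independent and follow \eqref{e:second}. Given also which pairs are discordant, the pairs remain independent, and in a discordant pair $Y_i=1$ with probability $\expit(\vartheta_0'd+o+e)$, where
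\begin{equation}\label{e:err}
|e|\le|h(\theta_i)-h(\theta_j)|+2|\rho|\varepsilon+2\varepsilon\le\Lambda\big(|\hat\theta_i-\hat\theta_j|+6\varepsilon\big).
\end{equation}

\emph{Coverage.} The function $\expit$ has Lipschitz constant $1/4$. So when $\varepsilon\le\bar\varepsilon$, the first term of the bound in (b) dominates the absolute conditional mean of $G_l(\vartheta_0)$. By Hoeffding's inequality, the deviation from that mean exceeds the second term with probability at most $\alpha/2$. A union bound over $l$ proves the coverage claim.

\emph{Size of the score.} Assume the conditions of (a). It suffices to work on the event $\varepsilon\le M\delta_n$ for an arbitrary fixed $M$, and all bounds below are uniform on this event. Within a pair,
\[
|\hat\theta_i-\hat\theta_j|\le\delta_n(1+|\zeta_i|+|\zeta_j|).
\]
Since the pairs are disjoint, these differences sum to $O_p(n\delta_n)$. The vectors $d$ are bounded, so \eqref{e:err} gives
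\begin{equation}\label{e:score}
G(\vartheta_0)=O_p(n\delta_n+\sqrt n)=O_p(n\delta_n).
\end{equation}

\emph{Variation within pairs.} The number of unpaired subjects is at most the number of occupied bins, which is $O_p(\delta_n^{-1}+\log n)=o_p(n)$. Given $B_1,\dots,B_n$, the subjects are independent and the two members of a pair have the same law. Hence $dd'$ has conditional mean $2\Var(\hat R\mid B=B_i)$. Two applications of Chebyshev's inequality, together with $\|\hat R-R\|_\infty\to0$, give
\[
\frac1n\sum_{\text{pairs}}dd'=E[\Var(R\mid B)]+o_p(1).
\]
Let $B^0=\lfloor\theta/\delta_n+\zeta\rfloor$. Shifting the density of $\zeta$ by at most $M$ changes it by a factor of at most $e^M$. Thus $\Pr(B=k\mid C)\ge e^{-M}\Pr(B^0=k\mid C)$ for every $k$. For $v\in\R^2$ it follows that
\begin{align*}
E[\Var(v'R\mid B)]=\inf_fE\{v'R-f(B)\}^2&\ge e^{-M}\inf_fE\{v'R-f(B^0)\}^2\\
&\ge e^{-M}E[\Var(v'R\mid\theta,\zeta)]=e^{-M}v'\Sigma v .
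\end{align*}
The logits in \eqref{e:second} are bounded, so each pair is discordant with conditional probability bounded away from zero. By Chebyshev's inequality again, the smallest eigenvalue of $n^{-1}\sum^*dd'$ exceeds a positive constant with probability tending to one.

\emph{Conclusion.} On any fixed ball about $\vartheta_0$, the weights $\expit'(\vartheta'd+o)$ are bounded below. With probability tending to one, the negative Hessian of the conditional log likelihood is therefore at least $\kappa n$ times the identity throughout the ball, for some $\kappa>0$. By concavity and \eqref{e:score}, the maximizer exists with probability tending to one and lies within $O_p(\delta_n)$ of $\vartheta_0$. This proves (a).

The same curvature gives $\|G(\vartheta)-G(\vartheta_0)\|\ge\kappa n\|\vartheta-\vartheta_0\|$ on the ball. If $\bar\varepsilon=O_p(\delta_n)$, the right side of the inequality in (b) is $O_p(n\delta_n)$ uniformly on the ball. Together with \eqref{e:score}, this proves the bound on the diameter.
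\end{proof}

\end{document}
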